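\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Balance of Antimatroids of Bounded Breadth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eppstein proved that antimatroids of convex dimension two have balance at least $\frac13$. We find the sharp form of this theorem for wider antimatroids. Among non-chain antimatroids in which at most $b$ elements are ever available at once, the infimum of the balance is exactly $2/(2b+1)$ for every $b\ge4$. It is $\frac13$ for $b=2$, and lies between $\frac7{25}$ and $\frac27$ for $b=3$. For convex dimension at most $d$ the infimum is $1/d+O(d^{-3/2})$. In contrast, the balance of $n$-element antimatroids of height $n^{o(1)}$ tends to $\frac12$.
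\end{abstract}

\section{Introduction}

An antimatroid describes the orders in which a set can be assembled when each element, having once become available, stays available. Its \emph{balance} measures how evenly the best single comparison divides these orders. Eppstein~\cite{Epp} conjectured that the balance is at least $\frac13$ whenever there is more than one order. He proved this for two general classes, the antimatroids of convex dimension two and those of height two. The first result extends Linial's theorem on partial orders of width two~\cite{Lin}.

In this paper we ask what these theorems become when two is replaced by a larger number. The width of a partial order has two natural extensions to antimatroids. One is the convex dimension. The other, which is never larger, is the \emph{breadth}: the greatest number of elements that are simultaneously available. Our main result is that breadth at most $b$ guarantees balance at least $2/(2b+1)$ for every $b\ge4$, and that this constant is best possible. For breadth three we determine the best constant to within $1/175$. Our bounds show that the conjecture holds for all antimatroids of breadth at most $b$ if and only if $b\le2$. A second construction shows that the same lower bound is asymptotically optimal in terms of convex dimension. Height behaves differently: large antimatroids of bounded or subpolynomial height have balance close to $\frac12$.

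\section{Preliminaries}

\subsection{Antimatroids}

We follow the terminology of \cite{Epp,KLS}. An \emph{antimatroid} $\A$ is a union-closed family of subsets of a finite ground set, called \emph{feasible} sets, that contains the ground set and in which every nonempty feasible set remains feasible after the removal of some element. A \emph{basic word} is an ordering of the ground set all of whose prefixes are feasible. A \emph{chain} antimatroid has only one basic word. The lower sets of a partial order form an antimatroid, whose basic words are the linear extensions.

We write $F+x$ and $F-x$ for adding and removing an element. For feasible $F$, let $\Gamma(F)$ be the set of $x\notin F$ for which $F+x$ is feasible. These elements are \emph{available} after $F$, and the \emph{breadth} of $\A$ is $\max_F|\Gamma(F)|$. Closure under unions has the following consequences.
\begin{itemize}
\item An element available after $F$ is available after each feasible superset of $F$ that omits it. So a letter of a basic word may be moved to any earlier position at which it is available.
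\item In any basic word, the first letter outside a feasible set $F$ belongs to $\Gamma(F)$.
\end{itemize}
The feasible subsets of a feasible set $F$ form an antimatroid $\A|F$, and $e(F)$ denotes its number of basic words. The possible completions of a prefix depend only on its set of letters. Hence, given that a uniformly random basic word begins with the set $F$, that prefix is a uniformly random basic word of $\A|F$.

A collection of orderings \emph{generates} the antimatroid whose feasible sets are the unions of their prefixes. An element is then available exactly when it is the first unused letter of some generating word, and we say that this word \emph{supplies} it. The \emph{convex dimension} is the least number of generating words, so it is at least the breadth. For a partial order both parameters equal the width.

A \emph{path} is a feasible set $F$ with exactly one element $x$ such that $F-x$ is feasible. Every feasible set is a union of paths. The \emph{height} of $\A$ is the largest number of paths in a chain under inclusion.

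\subsection{Balance}

With probabilities taken over a uniformly random basic word, the \emph{balance} of $\A$ is
$$\delta(\A)=\max_{x\ne y}\min\{\Pr[x\text{ precedes }y],\ \Pr[y\text{ precedes }x]\}.$$
Let $\beta(b)$ be the infimum of $\delta(\A)$ over non-chain antimatroids of breadth at most $b$. Let $\gamma(d)$ be the corresponding infimum for convex dimension at most $d$, so that $\gamma(d)\ge\beta(d)$.

For partial orders, the assertion $\delta\ge\frac13$ is the $\frac13$--$\frac23$ conjecture. Positive constant lower bounds were proved in \cite{KS,BFT,ACPP}. Proofs of the conjecture have recently been announced; see Aguilera~\cite{Agu} and the work of Heilman discussed there. Aires~\cite{Air} showed that the balance of a partial order tends to $\frac12$ as its width grows. For antimatroids, Eppstein's theorem gives $\gamma(2)=\frac13$, and we know of no published bounds on $\beta$ or $\gamma$ that go further. Berendsohn~\cite{Ber} showed, without using balanced pairs, that antimatroids can be sorted with an asymptotically optimal number of comparisons.

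\section{Antimatroids in general}

\subsection{Bounded breadth}

Fix $b\ge2$ and a non-chain antimatroid $\A$ of breadth at most $b$. Write $1/\delta(\A)=b+\theta$. Until Theorem~\ref{thm:lower} we assume that
$$\delta(\A)<\tfrac13\qquad\text{and}\qquad\theta>\tfrac12.$$
As in \cite{Epp}, the relation ``$x$ precedes $y$ with probability more than $\frac23$'' is a total order, because the three probabilities around a cycle sum to at most two. Name the elements $1,\dots,n$ in this order, and put $[i]=\{1,\dots,i\}$. Like Linial's argument and the recent work in \cite{Agu}, our proof examines how a random word can begin.

Give all basic words the same \emph{mass}, with total mass $b+\theta$, and write $\mu(E)$ for the mass of a set $E$ of words. Then, for $x<x'$, the words in which $x'$ precedes $x$ have mass at most one.

\begin{lemma}\label{lem:level}
Every set $[x]$ is feasible, and the words in which $x$ precedes all larger elements have mass at least $1+\theta$.
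\end{lemma}

\begin{proof}
Assume inductively that $[x-1]$ is feasible, and classify the words by their first letter outside $[x-1]$. There are at most $b$ classes, and the class of each letter other than $x$ has mass at most one. The total mass exceeds $b$, so $x\in\Gamma([x-1])$, and its class has mass at least $b+\theta-(b-1)$.
\end{proof}

Let $y\ge2$ be the least element with $y\in\Gamma([y-2])$. It exists because some basic word deviates from $1\,2\cdots n$. Put $t=y-1$. By the choice of $y$, every basic word begins with $1\,2\cdots i$ for some $0\le i\le t$, followed by an element of $\Gamma([t])$. We call this element the \emph{leader} of the word. Let $a$ be the mass of the words that begin with $1\cdots t\,y$.

\begin{lemma}\label{lem:start}
We have $\theta\le a\le1$. Moreover $|\Gamma([t])|=b$, and every word with leader $y$ begins with $1\cdots(t-1)$.
\end{lemma}

\begin{proof}
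The words beginning with $1\cdots(t-1)\,y\,t$ also have mass $a$, so $a\le1$. A word with leader $y$ either begins with $1\cdots t\,y$ or has $y$ before $t$. These words therefore have mass at most $a+1$, and Lemma~\ref{lem:level} gives $\theta\le a$. If $|\Gamma([t])|<b$, the total mass would be at most $(a+1)+(b-2)\le b$. Finally, if $y$ were available after $[t-2]$, the words beginning with $1\cdots(t-2)\,y\,(t-1)\,t$ would form a second set of mass $a$ with $y$ before $t$. This would give $\theta\le a\le\frac12$.
\end{proof}

Write $\Gamma([t])=\{y,z_1,\dots,z_{b-1}\}$ in increasing order. We divide the basic words as follows.
\begin{itemize}
\item $Y$ consists of the words that begin with $1\cdots(t-1)$ followed by $ty$ or $yt$. Its mass is $2a$.
\item $Q$ consists of the other words with leader $y$. Call its mass $q$.
\item $U_j$ consists of the words with leader $z_j$. Call its mass $1-s_j$, and let $s=\sum_j s_j$.
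\end{itemize}
Every word of $U_j$ has $z_j$ before each of $y,\dots,z_j-1$. So $s_j\ge0$, and
\begin{equation}\label{eq:slack}
\mu\{\text{words outside $U_j$ with $z_j$ before $x$}\}\le s_j\qquad(y\le x<z_j).
\end{equation}
Let $q'$ be the mass of the words that have $y$ before $t$ and whose leader is not $y$. Then $a+q+q'\le1$. Adding up the masses of the classes gives $\theta=2a+q-1-s$, and therefore
\begin{equation}\label{eq:budget}
q+2q'+s\le1-\theta<\theta.
\end{equation}

Call $z_j$ \emph{early} if it is available after $[t-1]$. Let $E_j$ be the set of words outside $U_j\cup Q$ in which $z_j$ precedes all larger elements. Lemma~\ref{lem:level}, applied to $z_j$, gives
\begin{equation}\label{eq:second}
\theta\le q+\mu(E_j)-s_j.
\end{equation}
The leader of a word in $E_j$ is one of $y,z_1,\dots,z_{j-1}$. If none of $z_1,\dots,z_{j-1}$ is early, the first $t+1$ letters of such a word are thus $[t]$ and the leader. All unused elements of $\Gamma([t])$ are available from then on.

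\begin{lemma}\label{lem:consecutive}
If none of $z_1,\dots,z_{j-1}$ is early, then $z_j=y+j$.
\end{lemma}

\begin{proof}
Otherwise the set $J=\{y,\dots,z_j-1\}\setminus\Gamma([t])$ has size $m\ge1$. Let $p_r$ be the mass of the words in $E_j$ with exactly $r$ elements of $J$ before $z_j$. For $r\ge1$, exchange $z_j$ with the last element of $J$ that precedes it. Both lie beyond the first $t+1$ positions, and all letters between them belong to $\Gamma([t])$, so the result is again a basic word in $E_j$. The exchange is injective, and hence $p_0\ge p_1\ge\dots\ge p_m$. By Chebyshev's sum inequality, and by summing \eqref{eq:slack} over $x\in J$,
$$\frac m2\,\mu(E_j)\le\sum_{r=0}^m(m-r)p_r\le ms_j.$$
Now \eqref{eq:second} gives $\theta\le q+s_j$, contrary to \eqref{eq:budget}.
\end{proof}

\begin{lemma}\label{lem:two}
If $b\ge3$, then neither $z_1$ nor $z_2$ is early, and
$$\theta\le q+s_1+s_2+\min\{s_1,s_2/2\}.$$
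\end{lemma}

\begin{proof}
We describe sets of words by the letters that follow an initial $1\cdots(t-1)$. By Lemma~\ref{lem:consecutive}, $z_1=y+1$, so $E_1$ consists of the words $tyz_1$ and $ytz_1$. If $z_1$ were early, each of these two sets would have the same mass as the words $z_1yt$, which is at most $q'$. Then \eqref{eq:second} would give $\theta\le q+2q'$, contrary to \eqref{eq:budget}.

So $z_1$ is not early, $z_2=y+2$, and $E_2$ is the union of the six sets
$$tyz_2,\quad ytz_2,\quad tz_1z_2,\quad tyz_1z_2,\quad ytz_1z_2,\quad tz_1yz_2.$$
The last three have a common mass $c$. The first two have $z_2$ before $z_1$, so their total mass is at most $s_2$ by \eqref{eq:slack}. They contain $tyz_2z_1$ and $ytz_2z_1$, so $2c\le s_2$. The third has the same mass as $tz_2z_1$, which is at most $s_1$ by \eqref{eq:slack}. It contains $tz_1z_2y$, so $c\le s_1$. Thus \eqref{eq:second} gives
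$$\theta\le q+s_1+3c\le q+s_1+s_2+c,$$
which proves the inequality. If $z_2$ were early, the words $z_2ytz_1$ would show that $c\le q'$, again contradicting \eqref{eq:budget}.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\A$ be a non-chain antimatroid of breadth at most $b$. Then $\delta(\A)\ge\frac13$ if $b=2$, $\delta(\A)\ge\frac7{25}$ if $b=3$, and $\delta(\A)\ge\frac2{2b+1}$ if $b\ge4$.
\end{theorem}

\begin{proof}
In each case a counterexample would satisfy the assumptions of this subsection. For $b=2$, Lemma~\ref{lem:start} gives $1/\delta(\A)\le3$. For $b=3$, Lemma~\ref{lem:two} and \eqref{eq:budget} give
$$\theta\le q+\tfrac43s\le\tfrac43(1-\theta),$$
so $\theta\le\frac47$ and $1/\delta(\A)\le\frac{25}7$.

For $b\ge4$, Lemmas \ref{lem:consecutive} and~\ref{lem:two} show that $z_3=y+3$. For $r=1,2,3$, let $p_r$ be the mass of the words in $E_3$ with exactly $r$ of $y,z_1,z_2$ before $z_3$. Exchanging $z_3$ with the preceding letter shows that $p_3\le p_2\le p_1$. Summing \eqref{eq:slack} over these three elements gives $\mu(E_3)\le2p_1+p_2\le3s_3$. So $\theta\le q+2s_3$ by \eqref{eq:second}, while $\theta\le q+2s_1+s_2$ by Lemma~\ref{lem:two}. Averaging gives $\theta\le q+s$, contrary to \eqref{eq:budget}.
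\end{proof}

\subsection{Small height}

Aires and Kahn~\cite{AK} showed that partial orders of height $o(n)$ have balance tending to $\frac12$. For antimatroids we deduce a statement of this kind from the following theorem of Acan, Devlin and Kahn~\cite[Theorem~1]{ADK}. For each $\eps>0$ there is a $\vartheta>0$ such that, if a random ordering of $n$ elements puts every pair in one of its two orders with probability more than $\frac12+\eps$, then its entropy is at most $(1-\vartheta)\log n!$.

\begin{theorem}\label{thm:height}
For each $\eps>0$ there is a $\vartheta>0$ such that every antimatroid with $n\ge2$ elements and balance less than $\frac12-\eps$ has height at least $(n/3)^\vartheta$. Thus height $n^{o(1)}$ implies balance $\frac12-o(1)$.
\end{theorem}

\begin{proof}
Let the height be $h$. Define feasible sets by $S_0=\emptyset$ and $S_{i+1}=S_i\cup\Gamma(S_i)$. A path $F$ at level $i$ of the inclusion order on paths lies in $S_i$. Indeed, if $F-x$ is feasible then it is a union of paths of lower level, so by induction it lies in $S_{i-1}$, and then $x\in S_i$. Hence $S_h$ is the ground set.

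Listing the layers $S_i\setminus S_{i-1}$ in turn, each in any order, gives a basic word. So there are at least $\prod_i|S_i\setminus S_{i-1}|!\ge n!/h^n$ basic words. The entropy bound now gives $h^n\ge(n!)^\vartheta\ge(n/3)^{\vartheta n}$.
\end{proof}

\section{Antimatroids of small balance}

Each of our constructions has a distinguished \emph{reference order}. A pair $(x,x')$, with $x$ earlier in the reference order, is \emph{inverted} in a word if $x'$ precedes $x$ there. The balance is at most the largest probability that a pair is inverted. We will make a random basic word fall into one of several scenarios, with different scenarios inverting almost disjoint sets of pairs.

\subsection{Blocks and tokens}

A \emph{block} will be a set of elements that occur in the same relative order in all basic words, though not necessarily consecutively. A long block tends to start as soon as it can.

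\begin{lemma}\label{lem:block}
Let $C$ be a block of an antimatroid, and suppose that the $\nu$ elements outside $C$ form a feasible set. Suppose that $\Pi$ is the unique smallest feasible set after which the first element of $C$ is available, and that $\Pi\cup C$ is feasible. Then, with probability at least $1-\nu\cdot\nu!/|C|$, the set of letters before the first element of $C$ is exactly $\Pi$.
\end{lemma}

\begin{proof}
Put $L=|C|$ and $f=\nu-|\Pi|$. After $\Pi$ and the first element of $C$, we may shuffle the rest of $C$ with a feasible ordering of the other $f$ elements. This gives at least $\binom{L-1+f}{f}$ words of the desired kind. In any word not of this kind, fewer than $f$ letters outside $C$ follow the first element of $C$. The number of such words is at most
$$\nu!\sum_{i<f}\binom{L-1+i}{i}=\nu!\,\frac fL\binom{L-1+f}{f}.\qedhere$$
\end{proof}

To select a scenario we allow one element to be postponed. Let $P$ be a partial order of width at most $b$, where $b\ge2$, with a linear extension as its reference order. Designate some of its elements as \emph{tokens}. For a token $\tau$, let $D_\tau=\{x:x\not\ge\tau\}$, and let $V_\tau$ be an initial segment of the list of elements $x>\tau$ in reference order. A set is \emph{$\tau$-special} if it is the union of $D_\tau$ and a nonempty prefix of $V_\tau$. Adding $\tau$ to such a set gives a lower set.

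\begin{lemma}\label{lem:token}
The lower sets and the special sets together form an antimatroid of breadth at most $b$. Every feasible set that omits a token $\tau$ is either $\tau$-special or contained in $D_\tau$.
\end{lemma}

\begin{proof}
A lower set omitting $\tau$ lies in $D_\tau$. If $F$ omits $\tau$ and is $\tau'$-special for some $\tau'\ne\tau$, then $F+\tau'$ is such a lower set. This proves the second assertion.

Every nonempty lower or special set clearly has a removable element. To check unions, let $F$ be $\tau$-special and let $F'$ be feasible. If $\tau\notin F'$, the two sets are nested. Otherwise we may replace $F$ by the lower set $F+\tau$ without changing the union. At most two such steps reduce us to nested sets or to two lower sets.

If a feasible set contains $D_\tau$ and omits $\tau$, only $\tau$ and the next element of $V_\tau$ can be available. Every other feasible set $F$ is a lower set. For such a set, $F+x$ cannot be $\tau$-special, as that would force $F=D_\tau$. So $\Gamma(F)$ is an antichain of $P$, and has at most $b$ elements.
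\end{proof}

\subsection{Prescribed breadth}

We use a partial order made of $b$ chains, in which the chain that runs ahead of the others depends on where the order is cut off. The tokens choose the cut at random. This is reminiscent of the infinite partial orders with several order-invariant measures studied by Brightwell and Luczak~\cite{BL}.

\begin{theorem}\label{thm:breadth}
For every $b\ge3$ we have $\beta(b)\le2/(2b+1)$. Consequently,
$$\beta(2)=\frac13,\qquad\frac7{25}\le\beta(3)\le\frac27,\qquad\beta(b)=\frac2{2b+1}\quad\text{for all }b\ge4.$$
\end{theorem}

\begin{proof}
The consequences follow from Theorem~\ref{thm:lower} and, for $b=2$, from the three-element partial order with a single relation. For the upper bound, fix an integer $m\ge1$ and $\eps>0$.

\medskip\noindent\emph{The construction.}
Put $K=2b+1$, $r_1=b+1$, $r_{i+1}=Kr_i+1$, and $N=Kr_{bm}$. The numbers $r_1,\dots,r_{bm}$ represent each residue modulo $b$ exactly $m$ times, and the intervals $[r_i,Kr_i)$ are disjoint. The reference order is
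$$t,\ C_1,\ C_2,\ \dots,\ C_N,\ G,$$
where $t$ is a single element and the blocks $C_r$ and $G=g_1g_2\cdots$ are chains. The \emph{color} of $r$, and of $C_r$, is the residue of $r$ modulo $b$, taken in $\{1,\dots,b\}$. The blocks $C_1=\{y\},C_2,\dots,C_b$ are singletons. For $r>b$, choose $|C_r|\ge N\nu\cdot\nu!/\eps$, where $\nu$ is the number of elements before $C_r$.

For $r<R$, place $C_r$ below $C_R$ if they have the same color or if $R\ge Kr$. Place $t$ below every block except $C_1$, and place $G$ above everything else. These relations are transitive. The width is at most $b$, since the colors are chains and both $t$ and $G$ can be added to color two.

The tokens are $t$ and the last elements $\tau_i$ of the blocks $C_{r_i}$, for $1\le i\le bm$. Let $V_\tau$ end at $g_{\lambda_\tau}$, for numbers $\lambda_\tau\ge1$ to be chosen, and let $|G|=\max\lambda_\tau$. Let $\A$ be the antimatroid of Lemma~\ref{lem:token}. Since each $\tau_i$ is last in its block, every block keeps its internal order in all basic words.

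\medskip\noindent\emph{The scenarios.}
Say that a word is in \emph{scenario $\tau$} if the token $\tau$ follows $g_1$. By Lemma~\ref{lem:token}, such a word is a basic word of $\A|D_\tau$ followed by the remaining elements in reference order, except that $\tau$ is placed just after one of $g_1,\dots,g_{\lambda_\tau}$. The scenarios are therefore disjoint, and scenario $\tau$ contains $\lambda_\tau e(D_\tau)$ words. Neither $e(D_\tau)$ nor the number of words in no scenario depends on the numbers $\lambda$.

Take a large common multiple $M$ of the numbers $e(D_\tau)$. Choose the $\lambda_\tau$ so that scenario $t$ has $mM$ words and each scenario $\tau_i$ has $2M$ words. If $M$ is large enough, some scenario occurs with probability at least $1-\eps$. In any case,
$$\Pr[\text{scenario }t]\le\frac1{2b+1},\qquad\Pr[\text{scenario }\tau_i]\le\frac2{(2b+1)m}.$$
Since $D_t=\{y\}$, scenario $t$ inverts only pairs that contain $t$.

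\medskip\noindent\emph{The typical word in scenario $\tau_i$.}
For $R>b$, let $\Pi_R$ be the set of elements below $C_R$. It consists of $t$, the earlier blocks of the same color, and $C_1,\dots,C_{\lfloor R/K\rfloor}$.

We claim that $\Pi_R$ is the unique smallest feasible set after which the first element $c$ of $C_R$ is available. Suppose that $c\in\Gamma(F)$ and $\Pi_R\not\subseteq F$. Then $F+c$ is $\tau$-special for some $\tau\in\Pi_R$. So $F$ contains everything before $c$ in reference order, except $\tau$. This includes $C_{R-1}$ and $C_{R-2}$, which lie outside $\Pi_R$ because $b\ge3$. Hence $|F|>|\Pi_R|$, as claimed.

The last block of $D_{\tau_i}$ is $C_{Kr_i-1}$. Call its color $j$ the \emph{color of the scenario}. As $j\equiv r_i-1\pmod b$, there are $m$ scenarios of each color. Apply Lemma~\ref{lem:block} to this last block in $\A|D_{\tau_i}$. Next apply it to the last block $C_{Kr_i-1-b}$ in $\A|\Pi_{Kr_i-1}$, and continue downwards. With conditional probability at least $1-\eps$, the word is \emph{typical}: it has $\Pi_R$ as a prefix for every $R$ of color $j$ with $b<R<Kr_i$.

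A typical word begins with a uniformly random basic word on $\Pi_{b+j}=\{t\}\cup C_j$. If $j\ne1$, its first letter is $t$. If $j=1$, it is equally likely to begin with $ty$ or with $yt$.

\medskip\noindent\emph{The inversions.}
Disregard the words in no scenario and the atypical words in the scenarios $\tau_i$. Together they have probability at most $2\eps$. The pair $(t,y)$ is then inverted with probability at most
$$\frac1{2b+1}+\frac12\cdot\frac2{2b+1}=\frac2{2b+1}.$$
Every other pair containing $t$ is inverted only in scenario $t$.

Now suppose that a pair $(x,x')$ with $x\ne t$ is inverted in a typical word of a scenario $\tau_i$ of color $j$. We claim that at least one of the following holds:
\begin{enumerate}
\item $x'$ lies in a block of color $j$;
\item $x=\tau_i$;
\item $x'\in C_r$ for some $r\in[r_i,Kr_i)$.
\end{enumerate}
If $x'\in G$, or if $x'\in C_r$ with $r\ge Kr_i$, then $x'$ follows all its reference predecessors except possibly $\tau_i$. It remains to exclude the case that $x'\in C_r$ with $r<r_i$ and $r$ not of color $j$. Take $R$ of color $j$ with $Kr-b\le R<Kr$. Then $R>b$ and $\lfloor R/K\rfloor=r-1$. The prefix $\Pi_R$ contains every block before $C_r$ and is disjoint from $C_r$, so the pair is not inverted. This proves the claim.

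For a fixed pair, the first alternative holds in at most $m$ scenarios, and each of the others in at most one. Therefore
$$\delta(\A)\le\Bigl(1+\frac2m\Bigr)\frac2{2b+1}+2\eps.$$
Letting $m\to\infty$ and $\eps\to0$ completes the proof.
\end{proof}

\subsection{Prescribed convex dimension}

The preceding construction spends an additional generating word on each token, which is too expensive for a sharp bound in terms of convex dimension. We now arrange $km$ tokens in an array and spend one word on each row and each column. A row word will allow its entire row to be postponed. However, postponing two tokens of a row blocks all the column words, and we make this unlikely.

\begin{lemma}\label{lem:array}
For all integers $k,m\ge2$ we have $\gamma(k+m)\le\frac1k+\frac1{km}$.
\end{lemma}

\begin{proof}
Put $p=km$, and arrange tokens $u_1,\dots,u_p$ in an array with $k$ rows and $m$ columns. The reference order is
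$$u_1\cdots u_p,\ \ X,\ \ H_1\cdots H_k,\ \ K_1\cdots K_k,\ \ \rho_1\cdots\rho_k,\ \ Y,\ \ M_1\cdots M_k,\ \ G,\ \ G'.$$
The $\rho_j$ are single elements, and capital letters denote blocks. Some blocks are subdivided: $H_j=H_j^1\cdots H_j^p$ and $K_j=K_j^0K_j^1\cdots K_j^k$.

The \emph{column word} $V_l$ lists the tokens outside column $l$, then $X$, then $Y$, and then all the remaining elements, each group in reference order. The \emph{row word} $W_j$ is the concatenation of the following six parts.
\begin{enumerate}
\item[(a)] $H_j^1u_1H_j^2u_2\cdots H_j^pu_p$, with the tokens of row $j$ omitted.
\item[(b)] $K_j^0XK_j^1H_1\cdots K_j^kH_k$, with $H_j$ omitted.
\item[(c)] The blocks $K_i$ for $i\ne j$, and then the elements $\rho_i$ for $i\ne j$, in reference order.
\item[(d)] $M_jY$, and then the blocks $M_i$ for $i\ne j$ in reference order.
\item[(e)] $G$, with each token $u$ of row $j$ inserted after its $\lambda_u$-th element.
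\item[(f)] $G'$, with $\rho_j$ inserted after its $\lambda'_j$-th element.
\end{enumerate}
Let $\A$ be generated by these $k+m$ words. Since $m\ge2$, the first unused token is always supplied by a column word that lists it before $X$.

Fix $\eps>0$. Choose the lengths $|H_j^a|$ successively, with $|H_j^a|\ge p\nu\cdot\nu!/\eps$ for $\nu=p+\sum_{a'<a}|H_j^{a'}|$. Let $|X|=4m(k+1)+1$. Call the tokens and the elements of $X,H_1,\dots,H_k$ \emph{short} letters. Their number is now fixed, and all asymptotic notation refers to a further parameter $L\to\infty$. Let $n_0$ and $n_1$ be the numbers of elements before $Y$ and before $G$ in reference order, and set
$$|K_j^i|=L^{i+1},\qquad|Y|=n_0^2,\qquad|M_j|=n_0^4.$$
Thus $n_0=\Theta(L^{k+1})$ and $n_1=O(n_0^4)$. The positive integers $\lambda_u$ are chosen in Step~2, and the $\lambda'_j$ are chosen last. We take $|G|=\max\lambda_u$ and $|G'|=\max\lambda'_j$.

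\medskip\noindent\emph{Step 1: a row is selected.}
When $G'$ starts, at most one element outside $G'$ is unused, and it must be some $\rho_j$. The number of words in which it is $\rho_j$ is a positive multiple of $\lambda'_j$, with a multiplier that does not depend on the $\lambda'$. The number of words with no such element does not depend on the $\lambda'$ either. We may therefore choose the $\lambda'_j$ so that each $\rho_j$ is unused with probability $1/k-o(1)$.

Condition on $\rho_j$ being unused, and consider only the part of the word before $G'$. In this part the blocks $M_i$ and $G$ can be supplied only by $W_j$.

\medskip\noindent\emph{Step 2: one token of that row is selected.}
Let $F$ be the set of elements before $G$ in reference order, other than $\rho_j$. When $G$ starts, only tokens of row $j$ can be missing from $F$. There are $e(F)$ words in which none is missing, and $\lambda_ue(F-u)$ in which only $u$ is missing.

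Let $B\ge2^{n_0^2}$ be the number of shuffles of $Y$ with $M_j$. Then
$$B\le e(F-u)\le e(F)\le n_1^{n_0}B.$$
For the first inequality, follow $W_j$ through part (c). The word of the column of $u$ then supplies the other tokens of row $j$, and supplies $Y$ in any shuffle with $M_j$. For the second, append $u$. For the third, a word on $F$ is determined by its shuffle of $Y$ with $M_j$ and by the positions of the elements that are before $Y$ in reference order.

Set $\lambda_u=\lceil n_0e(F)/e(F-u)\rceil$. Then $\lambda_ue(F-u)$ lies between $n_0e(F)$ and $(n_0+1)e(F)$, and $|G|\le\exp(O(n_0\log n_0))$.

Consider a word in which at least two tokens are missing when $G$ starts. They lie in different columns, so no column word has supplied any of $Y$. Apart from tokens of row $j$, the block $Y$ therefore immediately follows $M_j$. Take the tokens that are unused when $M_j$ starts, and move them to just before $M_j$ in reference order. Now $Y$ can be shuffled with $M_j$ in $B$ ways. The original word can be recovered from any of the resulting words and the original positions of the $m$ tokens of row $j$. So words of this kind have probability at most $(n_1+|G|)^m/B=o(1)$.

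It follows that each token $u$ of row $j$ is the only missing token with probability $1/m-o(1)$. Condition on this event. Let $l$ be the column of $u$, and call the other tokens of row $j$ \emph{spare}. The part of the word before $G$ is a uniformly random basic word on $F-u$. In it, $W_i$ for $i\ne j$ can supply only tokens and letters of $H_i$. The word $V_l$ can supply only tokens and letters of $X$ and $Y$, and the other column words can supply only tokens.

\medskip\noindent\emph{Step 3: the spare tokens precede the end of $K_j^0$.}
If one of them does not, then $V_l$ is blocked throughout $K_j^0$, and all of $X$ follows $K_j^0$. Take the spare tokens that are unused when $K_j^0$ starts, and move them to just before $K_j^0$ in reference order; $V_l$ supplies them there. Then $X$ can be moved into $K_j^0$ in at least $\binom L{|X|}$ ways.

To recover the original word we need the positions of the spare tokens and of $X$. There are $O(1)$ choices for the latter, since only short letters occur between the end of $K_j^0$ and the end of $X$. The failure probability is therefore $O(n_1^m/L^{|X|})=O(1/L)$. Condition on success.

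\medskip\noindent\emph{Step 4: $Y$ starts after $M_j$ starts.}
Condition also on the word obtained by deleting $Y$. The letters of $Y$ must come after $X$ and the tokens outside column $l$, and before the blocks $M_i$ with $i\ne j$. Every order-preserving insertion of $Y$ in this interval is valid. Indeed, a token that $V_l$ supplies after $Y$ is the first unused token, so it is also available without $Y$.

The interval has at least $n_0^4$ gaps, of which at most $n_0$ precede the start of $M_j$. Each gap receives the same expected number of letters of $Y$. So $Y$ starts before $M_j$ with probability at most $n_0\cdot n_0^2/n_0^4=o(1)$. From now on we condition only on the selections of Steps 1 and~2 and on the success of Steps 3 and~4.

\medskip\noindent\emph{Step 5: $X$ and the blocks $H_i$ with $i\ne j$ occur in order.}
The word now begins with $K_j$ and the short letters other than $u$, followed by part (c) of $W_j$. This beginning is uniformly random subject to the condition of Step~3.

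Define its \emph{pattern} to be the relative order of the short letters and the first and last letters of the blocks $K_j^i$. There are $O(1)$ patterns. Give a short letter score $i+1$ if it lies strictly inside $K_j^i$, and score zero if it lies inside none of these blocks. A pattern of total score $\sigma$ occurs in $O(L^\sigma)$ words. Since only $W_j$ supplies $K_j$, the scores are restricted as follows.
\begin{itemize}
\item The letters of part (a) of $W_j$ have score zero.
\item The spare tokens and the letters of $X$ have score at most one.
\item For $i\ne j$, the letters of $H_i$ that precede $u$ in $W_i$ have score at most $i+1$.
\item The remaining letters of $H_i$ are supplied only by $W_j$. They follow $K_j^i$ and have score zero.
\end{itemize}
All these bounds can be attained at once, using $V_l$ during $K_j^0$ and $W_i$ during $K_j^i$. If $\sigma$ is their sum, this can be done in $\Omega(L^\sigma)$ ways. So they are all attained with probability $1-O(1/L)$, and we condition on this event. The spare tokens and $X$ now lie inside $K_j^0$. Each $H_i$ with $i\ne j$ lies after the start of $K_j^i$ and, if $i<k$, before $K_j^{i+1}$.

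\medskip\noindent\emph{Step 6: the tokens outside row $j$ occur in order.}
The part before $K_j^0$ is a uniformly random basic word on the letters of part (a). For $a=p,p-1,\dots,1$ in turn, let $\Pi_a$ be the set of letters before $H_j^a$ in $W_j$. Suppose that we have restricted to a prefix consisting of $\Pi_a$, the block $H_j^a$, and $u_a$ if it is not in row $j$.

Only $W_j$ supplies $H_j^a$, so all of $\Pi_a$ precedes it. If $u_a$ can also precede it, then $\Pi_a+u_a$ is feasible and Lemma~\ref{lem:block} applies. In either case $\Pi_a$ is a prefix with probability at least $1-\eps/p$, and we continue within it. With probability at least $1-\eps$ all the $\Pi_a$ are prefixes, which puts the tokens outside row $j$ in reference order.

\medskip\noindent\emph{The inversions.}
When all the steps succeed, with selected row $j$ and selected token $u$, an inverted pair $(x,x')$ satisfies one of the following:
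\begin{itemize}
\item $x=u$;
\item $x=\rho_j$;
\item $x'\in H_j\cup K_j\cup M_j$, and $x$ is none of the $\rho_i$;
\item $x$ is a token of row $j$, and $x'$ is a token or belongs to $X$.
\end{itemize}
For a fixed pair, the first alternative holds for at most one choice of $u$. The other three concern disjoint types of pairs, and in each the pair determines $j$. Hence $\delta(\A)\le\frac1{km}+\frac1k+\eps+o(1)$.
\end{proof}

\begin{theorem}\label{thm:dimension}
For $d\ge4$,
$$\frac2{2d+1}\le\gamma(d)\le\frac1d+O(d^{-3/2}).$$
Moreover, $\gamma(7)\le\frac3{10}$.
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:lower}. For the upper bounds, apply Lemma~\ref{lem:array} with $m=\lfloor\sqrt d\rfloor$ and $k=d-m$, and with $k=5$ and $m=2$.
\end{proof}

\section{Conclusions}

We have found the best possible balance guarantee for every breadth other than three, and its asymptotic value as a function of convex dimension. Two questions about small parameters remain open. We have not determined $\beta(3)$ within the interval $[\frac7{25},\frac27]$. We also do not know the least convex dimension that permits balance below $\frac13$; by Eppstein's theorem and Theorem~\ref{thm:dimension}, it is between three and seven. It would further be interesting to know whether the height condition $n^{o(1)}$ in Theorem~\ref{thm:height} can be relaxed to $o(n)$, as it can for partial orders.

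\end{document}
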